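\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Hilbert functions of Lefschetz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hilbert function of the algebra generated by the divisor classes of a smooth complex projective variety. We show that its failure to be symmetric can be prescribed in all degrees at once, and we classify the possible Hilbert functions in dimension at most $7$ and in Picard number $2$. The Lefschetz theorems give the only constraints exactly when the dimension is at most $7$.
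\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d\ge 3$. Its divisor classes generate a graded subalgebra
\[
L^*(X)=\bigoplus_{k=0}^d L^k(X)\subseteq H^{2*}(X,\Q),
\]
the \emph{Lefschetz algebra} of $X$. Answering a question of Kaveh \cite{Kaveh}, Huh and Wang \cite{HW} showed that $L^*(X)$ need not satisfy Poincar\'e duality. They gave three varieties, of dimensions $5$, $6$, and $8$, with
\[
\dim L^{d-2}(X)=\dim L^2(X)+1.
\]
See \cite{Schimpf,GRRZ} for later discussions of Lefschetz algebras.

Call a sequence $h=(h_0,\dots,h_d)$ \emph{realizable} if $h_k=\dim L^k(X)$ for some $X$ and all $k$. Which sequences are realizable? Let $A=\bigoplus_{k=0}^d A^k$ be a standard graded $\Q$-algebra with Hilbert function $h$, and consider two conditions on an element $\omega\in A^1$:
\begin{enumerate}\itemsep 3pt
\item[(A)] The map $\omega^{d-2k}:A^k\to A^{d-k}$ is injective for all $k\le \frac d2$, and bijective for $k=0,1$.
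\item[(B)] The map $\omega^{d-2k+1}:A^k\to A^{d-k+1}$ is injective for all $k\le\frac d2$ such that $h_j\neq h_{d-j}$ for some $j<k$.
\end{enumerate}
We say that $h$ is \emph{admissible} if some pair $(A,\omega)$ satisfies (A), and \emph{strongly admissible} if some pair satisfies (A) and (B). Realizable sequences are admissible, by the hard Lefschetz theorem and the Lefschetz $(1,1)$ theorem \cite[Lemma 3]{HW}. Our main result says that one more power of $\omega$ suffices for the converse, and determines the dimensions in which it is not needed.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}\itemsep 3pt
\item Every strongly admissible sequence is realizable.
\item If $h_1=2$, then $h$ is realizable if and only if it is strongly admissible.
\item If $d\le 7$, then $h$ is realizable if and only if it is admissible. For every $d\ge 8$, some admissible sequence is not realizable.
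\end{enumerate}
\end{theorem}

Remark \ref{explicit} turns both classifications into explicit inequalities. For symmetric sequences, part (1) is a counterpart of the $g$-theorem of Billera--Lee and Stanley \cite{BL,Stanley}, where the varieties are toric orbifolds. When $d\ge 8$ and $h_1\ge 3$, we do not decide which of the remaining admissible sequences are realizable.

The same construction gives the sharp form of the theorem of Huh and Wang in every dimension. Write $a^{\langle j\rangle}$ for Macaulay's bound, the largest possible dimension in degree $j+1$ of a standard graded algebra that has dimension $a$ in degree $j$. An \emph{M-sequence} is a sequence of nonnegative integers with $g_0=1$ and $g_{j+1}\le g_j^{\langle j\rangle}$ for $j\ge 1$.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}\itemsep 3pt
\item For any nonnegative integers $\delta_k$, there is a $d$-dimensional $X$ with
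\[
\dim L^{d-k}(X)-\dim L^k(X)=\delta_k \ \ \text{for all $2\le k<\tfrac d2$}.
\]
\item Let $2\le k<\frac d2$. Integers $h_0,\dots,h_k$ and $h_{d-k}$ belong to a realizable sequence if and only if $(h_0,h_1-h_0,\dots,h_k-h_{k-1})$ is an M-sequence and
\[
0\le h_{d-k}-h_k\le G_{k+1}+\dots+G_{d-k},
\]
where $G_k=h_k-h_{k-1}$ and $G_{j+1}=G_j^{\langle j\rangle}$.
\item The points $(h_{\lceil d/2\rceil}:\dots:h_{d-2})$ coming from realizable sequences are dense in the positive part of real projective space when $d\ge 8$. All realizable sequences are unimodal if and only if $d\le 7$.
\end{enumerate}
\end{theorem}

For example, in every dimension $d\ge5$ and for every Picard number, the divisor classes can be free of relations up to degree $d-2$.

In Section \ref{constraints}, we prove the necessary conditions. In Section \ref{construction}, we construct the varieties from $\C^*$-actions with prescribed fixed points. In Section \ref{dimensions}, we deduce the two theorems.

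\section{Lefschetz algebras and monomials}\label{constraints}

We order $\N^n$ coordinatewise and call $|u|=u_1+\dots+u_n$ the degree of $u$. For $\Gamma\subseteq\N^n$, let $\Gamma_{\le k}$ be the set of its elements of degree at most $k$. Macaulay's theorem says that a sequence counts the elements of a nonempty order ideal in some $\N^n$ by degree if and only if it is an M-sequence \cite[Section 4.2]{BH}.

\begin{lemma}\label{gin}
Suppose that $A$ satisfies (A), and let $n=h_1-1$. There are a finite order ideal $\Gamma\subseteq\N^n$ and an order preserving function $\kappa:\Gamma\to\N$ such that
\begin{equation}\label{strings}
\kappa(u)\le\min(|u|,d-|u|)\quad\text{and}\quad h_j=\#\{u\in\Gamma : |u|\le j\le d-\kappa(u)\}.
\end{equation}
For $k\le\frac d2$ and general $\omega\in A^1$, multiplication by $\omega^{d-2k+1}$ is injective on $A^k$ if and only if there is no $u\in\Gamma$ with $\kappa(u)=|u|=k$.
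\end{lemma}

\begin{proof}
Write $A=\Q[x_1,\dots,x_n,\omega]/I$ in general coordinates. Condition (A) is open, so it holds for this $\omega$. Let $J$ be the reverse lexicographic initial ideal of $I$. We use two standard facts \cite[Chapter 15]{Eisenbud}:
\begin{enumerate}
\item The initial ideal of $I:\omega^a$ is $J:\omega^a$. Thus the powers of $\omega$ have the same ranks modulo $I$ and modulo $J$.
\item If a monomial $f\omega$ is in $J$, then so is $fx_i$ for every $i$.
\end{enumerate}
Let $\Gamma=\{u: x^u\notin J\}$, and let $d-\kappa(u)$ be the largest degree of a monomial $x^u\omega^a\notin J$. The formula for $h_j$ and the bound $\kappa(u)\le d-|u|$ are clear, and $\kappa$ is order preserving by the second fact. By the first fact, (A) gives $\kappa(u)\le|u|$ when $|u|\le\frac d2$. This inequality is automatic when $|u|>\frac d2$. Likewise, $\omega^{d-2k+1}$ is injective on $A^k$ if and only if $\kappa<k$ on $\Gamma_{\le k}$.
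\end{proof}

For $k\le\frac d2$, formula \eqref{strings} gives
\begin{equation}\label{defect}
h_k=\#\Gamma_{\le k},\qquad h_{d-k}-h_k=\#\{u\in\Gamma:\kappa(u)\le k<|u|\le d-k\}.
\end{equation}
In particular, if $j=\kappa(u)<|u|$, then $h_j\ne h_{d-j}$, and hence $j\ge2$.

The Hodge--Riemann relations impose a further constraint.

\begin{proposition}\label{two}
If $X$ has Picard number $2$, then $L^*(X)$ satisfies (B) for a general ample class $\omega$.
\end{proposition}

\begin{proof}
Write $L^*(X)=S/I$ with $S=\Q[x,\omega]$. Suppose that $k\le\frac d2$ and that $\omega^{d-2k+1}f=0$ for a nonzero $f\in L^k(X)$. We must show that $h_j=h_{d-j}$ for $j<k$. By Lemma \ref{gin}, the set $\Gamma\subseteq\N$ contains $k$, and $\kappa(k)=k$. Therefore $h_j=j+1$ for $j\le k$, and
\[
1=h_d\le h_{d-1}\le\dots\le h_{d-k+1}\le k.
\]
We are done if these $k$ values of $h$ are distinct.

Otherwise $h_i=h_{i+1}=c\le k$ for some $d-k<i<d$. Then $I_i\neq0$ and $\dim I_{i+1}=\dim I_i+1$. Let $g$ be the greatest common divisor of $I_i$. The kernel of the surjection $I_i\otimes\mathcal O\to\mathcal O(i-\deg g)$ on $\PP^1$ is a sum of $\dim I_i-1$ negative line bundles. All of them have degree $-1$, because $I_i$ has at least $2\dim I_i-\dim I_{i+1}=\dim I_i-1$ independent linear syzygies. It follows that $\deg g=c$ and $I_i=gS_{i-c}$.

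Since $\omega$ is general, it does not divide $g$, and we may write $f=a\,gx^{k-c}+\omega f'$ with $a\in\Q$. Every multiple of $g$ of degree $d$ lies in $I$, so
\[
\omega^{d-2k}f^2=a\,gx^{k-c}\omega^{d-2k}f+f'\omega^{d-2k+1}f=0.
\]
This contradicts the Hodge--Riemann relation for the nonzero primitive class $f$.
\end{proof}

\begin{remark}\label{explicit}
When $h_1=2$, a Hilbert function satisfies $h_j=j+1$ up to some degree and is nonincreasing afterwards. It is attained by the monomial algebra with basis $\{x^a\omega^{j-a}:a<h_j\}$, on which all powers of $\omega$ have maximal rank. Thus such a sequence is strongly admissible if and only if it ends in $2,1$, satisfies $h_k\le h_{d-k}$ for $k\le\frac d2$, and satisfies $h_k\le h_{d-k+1}$ for the indices $k$ in (B).

When $5\le d\le7$, put $c=\lceil d/2\rceil$. Then $h$ is admissible if and only if $h_d=1$, $h_{d-1}=h_1$, the sequence $(g_0,\dots,g_c)=(h_0,h_1-h_0,\dots,h_c-h_{c-1})$ is an M-sequence, and
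\[
h_2\le h_{d-2}\le h_c+g_c^{\langle c\rangle}.
\]
Necessity follows from Lemma \ref{gin}. Conversely, take $\Gamma$ with $g_j$ elements in degree $j\le c$ and $\max(0,h_{d-2}-h_c)$ elements in degree $c+1$. List its elements by increasing degree, put $\kappa(u)=\min(|u|,2)$ on the first $h_{d-2}$ of them, and put $\kappa(u)=3$ on the others. The monomials $x^u\omega^a$ of degree at most $d-\kappa(u)$ are a basis of a monomial algebra satisfying (A).
\end{remark}

\section{Lefschetz algebras with prescribed relations}\label{construction}

Fix positive integers $n$, $s$, and a nonempty order ideal $\Gamma\subseteq\{0,\dots,s\}^n$. Following the classical lifting of monomial ideals to sets of points \cite{Hartshorne}, we place $u\in\Gamma$ at
\[
(b_{u_1},\dots,b_{u_n})\in\Q^n,\quad\text{where}\quad b_a=-(n+1)^{s-a}.
\]
Let $P_k\subseteq\Q^\Gamma$ be the space of functions given by polynomials of degree at most $k$. It is spanned by the products $\prod_i\prod_{a<u_i}(x_i-b_a)$ with $|u|\le k$. Such a product is nonzero at $u'$ exactly when $u'\ge u$. Therefore
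\begin{equation}\label{newton}
\dim P_k|_{\Gamma'}=\#\Gamma'_{\le k}\ \ \text{for every order ideal $\Gamma'\subseteq\Gamma$}.
\end{equation}
We give $\Q^\Gamma$ the standard inner product, and write $\Q^E$ for the functions supported on $E\subseteq\Gamma$.

\begin{proposition}\label{realization}
Let $E\subseteq\Gamma$, let $\kappa:E\to\N$ satisfy $2\le\kappa(m)<|m|$, and put $E_k=\{m\in E:\kappa(m)\le k\}$. There are a $d$-dimensional smooth projective variety $X$ and a function $\mu\in\Q^\Gamma$ with zero set $E$ such that
\begin{align*}
L^k(X)&\simeq P_k&&\text{for $k\le\tfrac d2$},\\
L^{d-k}(X)&\simeq P_{d-k}/(P_{d-k}\cap M_k^\perp)&&\text{for $k<\tfrac d2$, where $M_k=\mu P_k\oplus\Q^{E_k}$}.
\end{align*}
\end{proposition}

We will build a variety with a $\C^*$-action that has one fixed point for each $u\in\Gamma$, and two more for each $m\in E$. The additional points account for $\Q^{E_k}$, and we arrange that the three points over $m$ cancel in the localization formula.

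\subsection{From torus actions to projective varieties}

Let $T=\C^*$ act on $\PP=(\PP^s)^n$ by scaling the homogeneous coordinate $z_{ia}$ of the $i$-th factor by $t^{b_a}$. The fixed points are indexed by $u\in\{0,\dots,s\}^n$. We regard $z_{ia}$ as an invariant section of an equivariant line bundle, whose weight at $u$ is $b_a-b_{u_i}$. The letters $\A$ and $\A'$ always denote representations of $T$ with positive weights.

A \emph{model} is a smooth connected $T$-variety $W$ with finitely many fixed points, together with a finite equivariant map to $\PP\times\A$ for some $\A$. We write $\pi:W\to\PP$ for the projection. Every point of $W$ has a limit as $t\to0$. For a fixed point $p$, its \emph{cell} is the set of points with limit $p$, its \emph{index} is the number of negative tangent weights at $p$, and $e(p)$ is the product of all tangent weights at $p$. For example, $u\in\PP$ has index $|u|$.

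By the theorem of Bia\l ynicki-Birula, the cells form an affine paving of $W$, and the codimension of a cell is the index \cite{BB}, \cite[Section 1]{HRV}. Thus $H_T^*(W,\Q)$ is a free module over $H^*_T(\text{point},\Q)=\Q[\tau]$, with one generator of degree $2k$ for each fixed point of index $k$. Restricting to $W^T$ and setting $\tau=1$, we identify $H_T^{2k}(W,\Q)$ with a space $V_k$ of functions on $W^T$. The dimension of $V_k$ is the number of fixed points of index at most $k$.

The next lemma combines the compactification in \cite[Section 1.2]{HRV} with the Godeaux--Serre method of avoiding singularities by linear sections.

\begin{lemma}\label{projective}
For every model $W$, there are a $d$-dimensional smooth projective variety $X$ and a ring homomorphism $H_T^*(W,\Q)\to H^*(X,\Q)$ with the following properties. It sends Chern classes of line bundles to divisor classes, is bijective in degrees less than $d$, and is injective in degree $d$. There is a positive function $\nu$ on $\pi(W^T)$ such that
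\[
\int_X f=\sum_{p\in W^T}\nu(\pi(p))\,\frac{f(p)}{e(p)}\ \ \text{for all $f\in V_d$}.
\]
\end{lemma}

\begin{proof}
Let $T$ act on $\C^{d+1}$ with weight $1$. Remove from $W\times\C^{d+1}$ the fiber over the origin of $\A\times\C^{d+1}$, and let $Y$ be the quotient by $T$. It is finite over the projective variety $(\PP\times((\A\times\C^{d+1})\setminus0))/T$. Hence $Y$ has a very ample class $\omega$ induced by an equivariant line bundle on $\PP$. The open subset
\[
U=(W\times(\C^{d+1}\setminus0))/T\subseteq Y
\]
is a smooth $W$-bundle over $\PP^d$, with $H^i(U,\Q)=H_T^i(W,\Q)$ for $i\le2d$.

Put $N=\dim W$. Since $\dim(Y\setminus U)<N$, a general linear section $X\subseteq Y$ of codimension $N$ lies in $U$ and is smooth of dimension $d$. The Lefschetz theorem for general linear sections of smooth quasi-projective varieties says that $H^i(U,\Q)\to H^i(X,\Q)$ is bijective for $i<d$ and injective for $i=d$ \cite[Part II, Section 1.2]{GM}.

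The stabilizers in the quotient defining $Y$ are finite, so $H^*_T(W,\Q)$ maps to $H^*(Y,\Q)$. Write $\mathbf 1_p$ for the indicator function of $p$. The classes $\tau^d[p]=e(p)\mathbf 1_p$ form a basis of $V_{N+d}$, and each maps to the class of a point of $U$. Therefore
\[
\int_Xf=\int_Y\omega^Nf=\sum_p\omega(p)^N\frac{f(p)}{e(p)}.
\]
The number $\omega(p)$ depends only on $\pi(p)$. It is positive, being the degree of $\omega$ on a line in $\{p\}\times\PP^d\subseteq U$.
\end{proof}

\subsection{Adding fixed points}

For $m,u\in\{0,\dots,s\}^n$, put
\[
\zeta_{m,u}=\prod_i z_{iu_i}^{(n+1)^{m_i}}.
\]
Let $\cL_m$ be the ample equivariant line bundle on $\PP$ of which $\zeta_{m,m}$ is an invariant section. Its weight at $u$ is
\begin{equation}\label{convex}
w_{m,u}=(n+1)^s\sum_{i=1}^n\big((n+1)^{m_i-u_i}-1\big).
\end{equation}
This is zero if $u=m$. It is positive if $u\not\ge m$, since one summand is then at least $n$ and the others exceed $-1$.

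\begin{lemma}\label{absorb}
Let $D\subseteq\PP$ be a product of coordinate subspaces, and let $\cF$ be a sum of equivariant line bundles on $D$ with positive weights at all fixed points. Then $\cF$ is an equivariant quotient of a subbundle $\cF'\subseteq D\times\A'$ for some $\A'$.
\end{lemma}

\begin{proof}
We may suppose that $\cF=\cF_1\otimes\cF_2^{-1}$, where $\cF_1$ and $\cF_2$ are globally generated line bundles pulled back from complementary sets of factors of $D$. The monomial sections of $\cF_j$ that are nonzero at some fixed point span a representation $R_j$ that generates $\cF_j$. Every weight of $\A'=R_1\otimes R_2^\vee$ is the weight of $\cF$ at a fixed point. Take $\cF'=R_1\otimes\cF_2^{-1}$.
\end{proof}

Given an equivariant map $G\to D$ of smooth $T$-schemes, call a fixed point of $G$ \emph{ordinary} if the map is smooth there and the relative tangent space has positive weights. An ordinary point has the same index as its image.

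\begin{lemma}\label{extra}
Let $m\in\{0,\dots,s\}^n$ and $1\le k<|m|$. There is a model whose fixed points are one ordinary point over each fixed point of $\PP$, and two extra points over $m$. The extra points have indices $k$ and $k+1$, and their cells are closed.
\end{lemma}

\begin{proof}
Write $\cL$ for the total space of $\cL_m$, and $y$ for its fiber coordinate. For $u\le m$, let $D_u\subseteq\PP$ be defined by $z_{ia}=0$ for all $i$ and all $a<u_i$. We say that $G$ is \emph{good} over $D=D_u$ if the following hold:
\begin{enumerate}\itemsep 3pt
\item $G$ is a smooth invariant closed subscheme of some $\cL|_D\times\A$, finite over $D\times\A$. It need not be connected or equidimensional.
\item The fixed points of $G$ are one ordinary point over each fixed point of $D$, and finitely many extra points over $m$ whose cells are closed.
\end{enumerate}
The zero section is good. The line $\cL|_m\times\{0\}$ is fixed pointwise, so we may always add to a good $G$ an isolated extra point, of index $0$.

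We claim that a good $G$ over $D'=D_{u'}$ gives a connected good scheme over $D=D_u$ whenever $u<u'\le m$ and $|u'|=|u|+1$, with the index of each extra point raised by one. The lemma follows from the claim. Indeed, choose a chain $0=u^0<\dots<u^{k+1}\le m$ with $|u^j|=j$, and start with the zero section over $D_{u^{k+1}}$. Add a point, apply the claim, add another point, and apply the claim $k$ more times.

We prove the claim by a variant of the deformation to the normal cone \cite[Chapter 5]{Fulton}. The divisor $D'\subseteq D$ is defined by a coordinate $v=z_{ia}$ with $a=u_i<m_i$. The weight of $v$ is negative at the fixed points of $D'$, and zero at those of $D\setminus D'$. At the latter points, the coordinates $z_{ic}$ with $c>a$ have positive weight, and so does $y$ by \eqref{convex}.

Choose multihomogeneous and $T$-homogeneous polynomials $f_1,\dots,f_l$, not involving $v$, that define the scheme $G$ in $\cL|_{D'}\times\A$. Each is an invariant section of an equivariant line bundle pulled back from $\PP$. Since $G$ is finite over $D'\times\A$ and $\cL_m$ is ample, $y|_G$ is integral over $\bigoplus_{j\ge0}H^0(D'\times\A,\cL_m^j)$. We may therefore take $f_1$ monic in $y$, and then $f_1$ has positive weight at the fixed points of $D\setminus D'$. We arrange the same for every other $f_j$ by replacing it with the products $f_jz_{ic}^N$ for all $c>a$, with $N$ large.

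For $r$ large, $(f_1/v^r,\dots,f_l/v^r)$ is now a section, over $\{v\ne0\}\subseteq\cL|_D\times\A$, of the pullback of a bundle $\cF$ as in Lemma \ref{absorb}. Let
\[
\widetilde G\subseteq(\cL|_D\times_D\cF)\times\A
\]
be the closure of its graph, and let $t_1,\dots,t_l$ be the fiber coordinates of $\cF$. The equation $f_1=v^rt_1$ shows that $\widetilde G$ is finite over $\cF\times\A$. The open set $\{v\neq0\}$ of $\widetilde G$ is isomorphic to $\cL|_{D\setminus D'}\times\A$. It has exactly one fixed point over each fixed point of $D\setminus D'$, and this point is ordinary.

Every point of $\widetilde G$ with $v=0$ lies over $G$. Near a point of $G$, the variety $\cL|_D\times\A$ is the product of $\cL|_{D'}\times\A$ and the $v$-line. Some of the equations, say $f_j$ for $j\in J$, have independent differentials and generate the ideal of $G$ there. Write $f_{j'}=\sum_{j\in J}g_{j'j}f_j$ for $j'\notin J$. Then $\widetilde G$ is locally given by
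\[
f_j=v^rt_j\ \ (j\in J),\qquad t_{j'}=\sum_{j\in J}g_{j'j}t_j\ \ (j'\notin J),
\]
because these equations define a scheme that is smooth over the $v$-line and agrees with the graph where $v\ne0$. Thus $\widetilde G$ is smooth, and its divisor $\{v=0\}$ is the total space of a subbundle of $\cF|_G$. The fixed points on this divisor are those of $G$. Their tangent spaces gain positive weights from $\cF$ and one negative weight from $v$. Hence ordinary points remain ordinary, and the indices of extra points increase by one.

Finally, take $\cF'\to\cF$ as in Lemma \ref{absorb}, and put
\[
G'=\widetilde G\times_{\cF}\cF'\subseteq\cL|_D\times\A\times\A'.
\]
This is an affine bundle over $\widetilde G$, finite over $D\times\A\times\A'$, whose fibers over the fixed points are representations with positive weights. Since $v$ is the coordinate of lowest weight on the $i$-th factor of $D$, any point of $G'$ whose limit is an extra point $p$ has $v=0$. The cell of $p$ in $G'$ is therefore the preimage of its cell in $G$, and is closed. Thus $G'$ proves the claim.
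\end{proof}

\subsection{Adjusting the weights}

Let $W$ be a model of positive dimension. The total space of an equivariant subbundle $\cF\subseteq W\times\A'$ is again a model. It has the same fixed points and indices, closed cells remain closed, and $e(p)$ is multiplied by the product of the weights of $\cF|_p$.

\begin{lemma}\label{adjust}
For every function $q:W^T\to\Q_{>0}$, there is such a bundle $\cF$ for which the product of the weights of $\cF|_p$ is $q(p)$ times a positive number depending only on $\pi(p)$.
\end{lemma}

\begin{proof}
By taking direct sums, we may suppose that $q=1$ away from one fixed point $p$. Let $w_1,\dots,w_N$ be the tangent weights at $p$, which are nonzero. The equivariant $K$-class $[\mathcal O_p]$ restricts to $\prod_i(1-t^{-w_i})$ at $p$, and to zero at the other fixed points.

Ample line bundles on $\PP$ pull back to ample line bundles on $W$. Hence $\mathcal O_p$ has an equivariant resolution by finite sums of line bundles from $\PP$. Two consecutive high syzygies are vector bundles $\cF_+$ and $\cF_-$ whose classes are $\pm[\mathcal O_p]$ modulo line bundles from $\PP$. Twist them by a negative line bundle from $\PP$ so that their duals are generated by finitely many eigensections. After a further twist by any sufficiently large character, they are subbundles of some $W\times\A'$. If $a$ is the weight at $p$ of the total twist, the two bundles give the values
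\[
q(p)=\varphi(a)^{\pm1},\qquad\varphi(a)=\prod_{J\subseteq\{1,\dots,N\}}\Big(a-\sum_{i\in J}w_i\Big)^{(-1)^{\#J}}.
\]
Every sufficiently large integer $a$ occurs. It remains to show that these numbers $\varphi(a)$ generate the group $\Q_{>0}$. As is usual for such product problems \cite{Elliott}, we show that the quotient map $\psi$, written additively, is zero.

Regard $\psi$ as a function of a large integer $a$. Let $\sigma$ be the shift $a\mapsto a+1$, and let $\Delta=\sigma-1$. We know that $\prod_i(1-\sigma^{-w_i})\psi=0$, and hence $(\sigma^w-1)^N\psi=0$ for $w=\prod_i|w_i|$. Since $\psi(ba)=\psi(b)+\psi(a)$, we have
\[
\big((\sigma^b-1)^j\psi\big)(ba)=(\Delta^j\psi)(a)\ \ \text{for all positive integers $b$ and $j$}.
\]
Thus $\Delta^N\psi=0$. Suppose that $\Delta^{j+1}\psi=0$ with $j\ge1$, so that $\Delta^j\psi$ is a constant $c$. The displayed identity gives $b^jc=c$ for every $b$. Taking $b=2$ and then $b=2^j-1$, we get $c=0$. By descending induction $\Delta\psi=0$, and therefore $\psi(b)=\psi(ba)-\psi(a)=0$ for every $b$.
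\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition \ref{realization}]
For each $m\in\{0,\dots,s\}^n\setminus\Gamma$ and $u\in\Gamma$, take a coordinate $t_{m,u}$ of weight $w_{m,u}$. These weights are positive by \eqref{convex}. Define an invariant subscheme $W_0\subseteq\PP\times\A$ by the equations
\[
\zeta_{m,m}=\sum_{u\in\Gamma}t_{m,u}\,\zeta_{m,u}\qquad(m\notin\Gamma).
\]
On the cell of $m\notin\Gamma$ in $\PP$, the left-hand side is nonzero and every $\zeta_{m,u}$ with $u\in\Gamma$ vanishes, so there are no solutions. Near the cell of $u\in\Gamma$, each equation can be solved for $t_{m,u}$. Thus $W_0$ is smooth over $\PP$, and its fixed points are one ordinary point over each $u\in\Gamma$.

For $m\in E$, let $G_m$ be the model in Lemma \ref{extra} with $k=\kappa(m)$. Let $W$ be the fiber product over $\PP$ of $W_0$ and all the $G_m$. At each fixed point of $W$, all factors but at most one are ordinary, so $W$ is smooth there. The singular locus of $W$ is closed and invariant, and hence is empty. The fixed points of $W$ are
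\begin{enumerate}\itemsep 3pt
\item one point of index $|u|$ over each $u\in\Gamma$, and
\item two extra points over each $m\in E$, of indices $\kappa(m)$ and $\kappa(m)+1$.
\end{enumerate}
The cell of an extra point is the preimage of its cell in $G_m$, and is closed. Each component of $W$ has a dense cell, and there is only one point of index $0$. Therefore $W$ is connected, and is a model.

The values of $e$ at the two extra points over $m$ have opposite signs. After replacing $W$ by a vector bundle as in Lemma \ref{adjust}, we may therefore suppose that
\[
\sum_{\pi(p)=m}\frac1{e(p)}=0\ \ \text{for every $m\in E$}.
\]
Take $X$ and $\nu$ from Lemma \ref{projective}, and put $\mu(u)=\nu(u)\sum_{\pi(p)=u}1/e(p)$. The zero set of $\mu$ is $E$.

Products of $k$ Chern classes of equivariant line bundles from $\PP$ span the subspace $\pi^*P_k\subseteq V_k$. The class of the closed cell of an extra point $p$ is a nonzero multiple of $\mathbf 1_p$. Counting dimensions with \eqref{newton}, we get
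\[
V_k=\pi^*P_k\oplus\operatorname{span}\{\mathbf 1_p:\text{$p$ is extra of index at most $k$}\}.
\]
Since $d\ge3$ and $\kappa\ge2$, we have $H^2(X,\Q)=\pi^*P_1=L^1(X)$. Thus $L^j(X)$ is the image of $P_j$ for all $j$, and is isomorphic to $P_j$ for $j\le\frac d2$.

For $k<\frac d2$, Poincar\'e duality on $X$ shows that $f\in P_{d-k}$ maps to zero if and only if it pairs trivially with $V_k=H^{2k}(X,\Q)$. Its pairing with $g\in P_k$ is $\sum_u\mu(u)g(u)f(u)$, and its pairing with $\mathbf 1_p$ is a nonzero multiple of $f(\pi(p))$. The kernel is therefore $P_{d-k}\cap M_k^\perp$.
\end{proof}

\section{Lefschetz algebras with prescribed dimensions}\label{dimensions}

Let $X$ be as in Proposition \ref{realization}. By \eqref{newton}, we have $\dim L^k(X)=\#\Gamma_{\le k}$ for $k\le\frac d2$. Whenever the data below have $n=0$, we take $X=\PP^d$.

\begin{lemma}\label{count}
Suppose that $\Pi=\Gamma\setminus E$ is an order ideal, and let $k<\frac d2$. Then
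\[
\dim L^{d-k}(X)=\#(\Pi_{\le k}\cup E_k)_{\le d-k}
\]
in each of the following cases:
\begin{enumerate}\itemsep 3pt
\item[(a)] $\Pi\cup E_k\subseteq\Gamma_{\le d-k}$.
\item[(b)] $\Pi\subseteq\Gamma_{\le k}$, and $\Pi\cup E_k$ is an order ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{newton} throughout. In case (a), $M_k$ is supported on $\Gamma_{\le d-k}$, and every function on this set extends to an element of $P_{d-k}$. Hence $\dim L^{d-k}(X)=\dim M_k=\#\Pi_{\le k}+\#E_k$. In case (b), we have $\mu P_k=\Q^\Pi$, so $L^{d-k}(X)$ is the restriction of $P_{d-k}$ to $\Pi\cup E_k$.
\end{proof}

\subsection{Admissible sequences}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ satisfy (A), take $\Gamma$ and $\kappa$ from Lemma \ref{gin}, and put $E=\{u:\kappa(u)<|u|\}$. By \eqref{defect}, we have $\kappa\ge2$ on $E$, so Proposition \ref{realization} gives a variety $X$. Note that $\Pi\subseteq\Gamma_{\le d/2}$, and that $\Pi_{\le k}\cup E_k=\{u:\kappa(u)\le k\}$ is an order ideal. By \eqref{strings}, $X$ realizes $h$ as soon as $\Pi$ is an order ideal and each $k<\frac d2$ satisfies (a) or (b).

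Suppose that $A$ also satisfies (B), which is an open condition on $\omega$. If $E$ is empty, then (a) always holds. Otherwise, let $r$ be the minimum of $\kappa$ on $E$. Then $h_r\ne h_{d-r}$, so (B) and Lemma \ref{gin} show that $\Pi$ has no element of degree greater than $r$. Thus $\Pi=\Gamma_{\le r}$. Now (a) holds for $k<r$, because $E_k$ is empty, and (b) holds for $k\ge r$. This proves the first assertion. The second follows from the first and Proposition \ref{two}.

Suppose instead that $d\le7$. Then $\Gamma_{\le2}\subseteq\Pi\subseteq\Gamma_{\le3}$, so $\Pi$ is an order ideal. The sets $E_0$ and $E_1$ are empty and $E_2\subseteq\Gamma_{\le d-2}$, so (a) holds for $k\le2$. If $k=3$, then (b) holds. Hence $h$ is realizable.

For $d\ge8$, consider the sequence
\[
h=(1,2,3,4,5,\dots,5,4,4,2,1),
\]
with $d-7$ entries equal to $5$. It is admissible by Remark \ref{explicit}. It is not strongly admissible, because $h_2\ne h_{d-2}$ and $h_4>h_{d-3}$. By Proposition \ref{two}, it is not realizable. This proves the third assertion.
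\end{proof}

\subsection{Three families of examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the first assertion, let $n=\sum_k\delta_k$, and label $\delta_k$ coordinate axes of $\N^n$ by $k$. Let $\Gamma$ consist of the points of degree at most $k+1$ on each axis labeled $k$. Let $E$ be the set of maximal elements of $\Gamma$, and let $\kappa$ be the label. Case (a) of Lemma \ref{count} applies to every $2\le k<\frac d2$, and gives
\[
\dim L^{d-k}(X)=\#\Pi_{\le k}+\#E_k=\#\Gamma_{\le k}+\delta_k.
\]

The conditions in the second assertion are necessary by \eqref{defect} and Macaulay's theorem. Conversely, take an order ideal with $h_j-h_{j-1}$ elements in each degree $1\le j\le k$, with $G_j$ elements in each degree $k<j\le d-k$, and with none in higher degrees. Remove elements of largest degree until $h_{d-k}$ elements remain, and call the result $\Gamma$. Put $E=\Gamma\setminus\Gamma_{\le k}$ and $\kappa=k$. Case (b) of Lemma \ref{count} gives $\dim L^j(X)=\#\Gamma_{\le j}$ for all $j\le d-k$, as required. The choice $k=2$ and $\Gamma=(\N^n)_{\le d-2}$ gives the example mentioned after Theorem \ref{sharp}.

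For the third assertion, put $c=\lceil d/2\rceil$. If $d\le7$, then $d-2\le c+1$, and unimodality follows from $h_0\le\dots\le h_c$ and $h_{d-2}\ge h_{d-1}\ge h_d$.

Let $d\ge8$, fix positive real numbers $a_c=1,a_{c+1},\dots,a_{d-2}$, and let $n$ tend to infinity. Let $Z_c$ be the set of all elements of degree $c$ in $\N^n$, and put $N=\#Z_c$. For $c<j\le d-2$, choose a set $Z_j$ of $\lfloor a_jN\rfloor$ elements of degree $j$ that involves only $O(N^{1/j})=o(n)$ coordinates. Let $\Gamma$ be the order ideal generated by all the $Z_j$. Put $E=\bigcup_{j>d/2}Z_j$, with $\kappa=d-j$ on $Z_j$.

For $\frac d2<j\le d-2$, the dimension of $L^j(X)$ is the rank of the pairing of $P_j$ with
\[
M_{d-j}=\mu P_{d-j}\oplus\Q^{Z_j}\oplus\bigoplus_{i>j}\Q^{Z_i}.
\]
The rank on $\Q^{Z_j}$ is $\#Z_j$ by \eqref{newton}. The rank on $\Q^{Z_i}$ is $O(N^{j/i})$, and $\dim P_{d-j}=O(n^{c-1})$. Therefore
\[
\dim L^j(X)=(a_j+o(1))N.
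\]
The same holds for $j=c$ when $d$ is even, since then $\dim L^c(X)=\binom{n+c}{c}$. This proves the density. As $c+2\le d-2$, the choice $a_{c+1}<a_c=a_{c+2}$ gives sequences that are not unimodal.
\end{proof}

\end{document}
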